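\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\obox}[1]{[#1]}
\newcommand{\odia}[1]{\langle #1\rangle}
\newcommand{\trans}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fp}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Decide}{\mathit{Decide}}
\newcommand{\Prove}{\mathit{Prove}}
\newcommand{\Elim}{\mathit{Elim}}

\title{Grammar Logics without Automata:\\ Optimal Decision Procedures and the Undecidability of Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

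\begin{document}
\maketitle

\begin{abstract}
A grammar logic is a multi-modal logic whose axioms are read off the rules of a grammar. Tiu, Ianovski and Gor\'e showed that regular grammar logics with converse can be decided from the rules alone, without being given automata. They proved no bound on the running time, and they left open whether regularity of the rules is decidable. We settle both matters. We give a procedure that receives only the rules and a formula, halts on more inputs than the regular ones, and on regular inputs runs in time exponential in a polynomial of the input size and the size of the smallest automata, which it does not know. The last parameter cannot be dropped: no procedure for regular grammar logics has a computable time bound in terms of its input alone. We also prove that regularity of context-free semi-Thue systems is $\Sigma^0_1$-complete, and that it is undecidable whether the sentential forms of a context-free grammar form a regular language. These lower bounds come from a theorem on words: it is undecidable whether every sufficiently long word has a factor in a given linear context-free language.
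\end{abstract}

\section{Introduction}

A grammar logic is obtained from multi-modal K by turning rewrite rules on modal indices into axioms. The context-free rule on the left contributes the axiom on the right:
\[
a\to b_1b_2\cdots b_r \qquad\qquad\qquad \obox a A\supset \obox{b_1}\obox{b_2}\cdots\obox{b_r}A .
\]
In a logic with converse, each index $a$ has a partner $\bar a$ denoting the inverse relation. A finite set $S$ of such rules determines, for each index $a$, the language $L_a(S)$ of all words derivable from $a$. Both $S$ and its logic are called regular when all these languages are regular. No distinction is made between terminals and nonterminals, so $L_a(S)$ is a set of sentential forms.

Grammar logics go back to Fari\~nas del Cerro and Penttonen~\cite{FP88}. Baldoni, Giordano and Martelli~\cite{BGM98} showed that validity is undecidable in the context-free case. Demri~\cite{Demri01} located the right linear case in EXPTIME and proved it complete for that class. Demri and de Nivelle~\cite{DdN05} extended this to regular logics with converse, and Nguyen and Sza{\l}as~\cite{NS11} obtained the same bound with tableaux. In the last two results, automata for the languages $L_a(S)$ are fixed in advance or supplied with the input. In description logic, where the rules are called role inclusion axioms, automata are obtained by restricting the syntax of the rules~\cite{HKS06,Kaz08,Kaz10}.

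The work closest to ours is that of Tiu, Ianovski and Gor\'e~\cite{TIG12}. Their main theorem says that a proof search procedure $\Prove(S,\{F\})$ for nested sequents, which is given no automaton, terminates whenever $S$ is regular. They observe that its complexity is at least EXPSPACE and propose to refine it to EXPTIME. Referring to Kazakov~\cite{Kaz08}, they also record as open the problem of deciding whether $S$ is regular.

We determine the cost of deciding validity without automata. Let $\st(S)$ be the least $n$ such that each $L_a(S)$ is accepted by a nondeterministic automaton with at most $n$ states. We show, in Section~\ref{sec:regular}, that the correctness of a proposed family of automata can be verified against $S$. This leads, in Section~\ref{sec:proc}, to a procedure whose only inputs are $S$ and a formula $F$, and which on regular $S$ takes time
\[
2^{(n|S|)^{O(1)}+O(n|F|)},\qquad n=\st(S).
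\]
So the EXPTIME bound known for given automata holds when they are withheld, and it holds for the best possible automata. The procedure also halts for non-regular $S$, provided the languages of the diamonds in $F$ are regular (Theorem~\ref{thm:main}). The ingredients of this part are classical: uniqueness of solutions of proper language equations~\cite{SS78}, elimination of types~\cite{Pratt79}, and Harrop's parallel search for proofs and finite models~\cite{Harrop58}.

We then show, in Section~\ref{sec:lower}, that the dependence on $\st(S)$ is necessary. The valid and the non-valid instances with regular $S$ are recursively inseparable (Theorem~\ref{thm:insep}). Hence no refinement of $\Prove$, and no other procedure, runs on regular systems within a computable function of $|S|+|F|$. In the same section we prove that regularity of $S$ is $\Sigma^0_1$-complete (Theorem~\ref{thm:regularity}), which answers the open problem.

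The main technical step is in Section~\ref{sec:words}, where we prove that unavoidability of linear languages is undecidable. The link between unavoidable sets and regularity of rewriting systems is due to Ehrenfeucht, Haussler and Rozenberg~\cite{EHR83} and Bucher, Ehrenfeucht and Haussler~\cite{BEH85}; see Kl\'ima and Kolegar~\cite{KK22} for a decidable case. We store a tiling in a word by means of the valuations of positions at two primes. This idea is due to Aanderaa and Lewis~\cite{AL74}, and Greenfeld and Tao~\cite{GT23} use it with the same last-nonzero-digit function as we do. What we add is a way to enforce this structure by a linear language of forbidden factors, and a way to pass from such a language to a semi-Thue system.

Undecidability of regularity has been asserted before, as a consequence of the undecidability of regularity for linear grammars~\cite{DdN05,Nguyen11}. That result concerns terminal words and does not apply to sentential forms. In fact there is no many-one reduction from the linear grammar problem to ours (Remark~\ref{rem:linear}). Decision problems for sentential forms were studied by Salomaa~\cite{Sal73} and by Harju and Penttonen~\cite{HP79}, but we know of no earlier proof of Theorem~\ref{thm:regularity}. The proofs of all our lemmas and theorems are collected in the appendix.

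\section{Grammar logics}\label{sec:logic}

We use the setting of~\cite{DdN05,TIG12}. The finite alphabet $\Sigma$ is split into two halves which are exchanged by an involution $a\mapsto\bar a$. For words, $\overline{a_1\cdots a_n}=\bar a_n\cdots\bar a_1$, and $\epsilon$ is the empty word. Formulae are in negation normal form:
\[
A::=p\mid\neg p\mid A\land A\mid A\lor A\mid\obox aA\mid\odia aA .
\]
We write $A^\bot$ for the negation normal form of $\neg A$, and $|A|$ for the length of $A$. The constants $\bot$ and $\top$ abbreviate $q\land\neg q$ and $q\lor\neg q$.

\begin{definition}
A \emph{system} is a finite set $S$ of rules $a\to u$, with $a\in\Sigma$ and $u\in\Sigma^*$, which contains $\bar a\to\bar u$ whenever it contains $a\to u$. (This is a closed context-free semi-Thue system.) Its size $|S|$ is $|\Sigma|$ plus the total length of its rules. We write $u\Rightarrow_S v$ if $u$ rewrites to $v$ in zero or more steps, and put $L_a(S)=\{u\mid a\Rightarrow_S u\}$. The system is \emph{regular} if every $L_a(S)$ is regular.
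\end{definition}

Automata are nondeterministic, may have several initial states, and have no silent transitions. For regular $S$, we let $\st(S)$ be the least $n\ge1$ such that every $L_a(S)$ has an automaton with at most $n$ states.

\begin{definition}
A \emph{frame} is a non-empty set $W$ with binary relations $R_a$, $a\in\Sigma$, such that $R_{\bar a}$ is the inverse of $R_a$. Let $R_\epsilon$ be the identity, and let $R_{ua}$ be $R_u$ followed by $R_a$. An \emph{$S$-frame} is a frame in which $R_u\subseteq R_a$ for each rule $a\to u$ of $S$. An \emph{$S$-model} is an $S$-frame with a valuation, and truth is defined as usual. A formula is \emph{$S$-valid} if it holds at all worlds of all $S$-models, and \emph{$S$-satisfiable} if it holds at some world of some $S$-model.
\end{definition}

By~\cite{TIG12}, $S$-validity coincides with provability in the Hilbert system $\mathrm{Km}(S)$ and in the nested sequent calculus $\mathrm{DKm}(S)$. So our results apply to these calculi as well.

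A \emph{$\Sigma$-graph} is a non-empty directed graph with edges labelled in $\Sigma$, such that $x\trans{a}y$ iff $y\trans{\bar a}x$. Its \emph{closure} has the same vertices, and $R_a(x,y)$ holds in it iff some path from $x$ to $y$ has its label in $L_a(S)$. The following is standard.

\begin{lemma}\label{lm:closure}
In every $S$-frame, $R_w\subseteq R_a$ for all $w\in L_a(S)$. The closure of a $\Sigma$-graph is an $S$-frame, and in it $x\trans ay$ implies $R_a(x,y)$.
\end{lemma}

\section{Regular grammar logics}\label{sec:regular}

One cannot decide whether a given context-free grammar and a given automaton define the same language. Our situation is better, because we have an automaton for every symbol at once and can substitute these automata into the rules. Some care is needed with erasing rules and with cycles of unit rules.

\begin{definition}
For a family $K=(K_a)_{a\in\Sigma}$ of languages over $\Sigma$, let $\Phi_S(K)_a$ consist of
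\begin{enumerate}
\item[(i)] the words of $L_a(S)$ of length at most one, and
\item[(ii)] the words $w_1\cdots w_r$ such that $S$ has a rule $b\to b_1\cdots b_r$ with $b\in L_a(S)$, each $w_i$ is in $K_{b_i}$, and at least two of the $w_i$ are non-empty.
\end{enumerate}
\end{definition}

The next lemma is a form of the uniqueness theorem for proper algebraic systems~\cite{SS78}.

\begin{lemma}\label{lm:fix}
The family $(L_a(S))_{a\in\Sigma}$ is the only fixed point of $\Phi_S$.
\end{lemma}

\begin{lemma}\label{lm:certify}
Given $S$ and automata $(\Acal_a)_{a\in\Sigma}$ with at most $n$ states each, one can decide in time $2^{(n|S|)^{O(1)}}$ whether $L(\Acal_a)=L_a(S)$ for all $a\in\Sigma$. In particular, the set of regular systems is recursively enumerable.
\end{lemma}

\begin{remark}\label{rem:linear}
The set of linear grammars with a regular terminal language is not recursively enumerable. Indeed, fix a non-regular linear $L_0\subseteq T^*$. For linear $L\subseteq T^*$, the linear language $L_0\#T^*\cup T^*\#L$ is regular iff $L=T^*$, and universality of linear grammars is not recursively enumerable~\cite{BB74}. So that set does not many-one reduce to the set of regular systems.
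\end{remark}

\section{Decision procedures}\label{sec:proc}

\subsection{An automata-based procedure}

We first recall how automata are used when they are available. The method is Pratt's~\cite{Pratt79}, with formulae labelled by states as in~\cite{DdN05,NS11,TIG12}. We spell it out because we need its exact cost, and because we need automata only for some of the indices.

Fix a formula $\varphi$. For each $a$ such that $\obox a$ occurs in $\varphi$, fix an automaton $\Acal_a$; the state sets are taken to be disjoint. A \emph{labelled formula} is a pair $s:B$, where $\obox aB$ is a subformula of $\varphi$ and $s$ is a state of $\Acal_a$.

\begin{definition}
A \emph{type} is a set $\Gamma$ of subformulae of $\varphi$ and labelled formulae such that:
\begin{enumerate}
\item[(i)] $\Gamma$ does not contain both $p$ and $\neg p$, for any $p$;
\item[(ii)] if $B\land C\in\Gamma$ then $B,C\in\Gamma$, and if $B\lor C\in\Gamma$ then $B\in\Gamma$ or $C\in\Gamma$;
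\item[(iii)] if $\obox aB\in\Gamma$ then $s:B\in\Gamma$ for every initial state $s$ of $\Acal_a$;
\item[(iv)] if $s:B\in\Gamma$ and $s$ is final, then $B\in\Gamma$.
\end{enumerate}
We put $\Gamma\trans b\Gamma'$ if $s:B\in\Gamma$ and $s\trans bs'$ always imply $s':B\in\Gamma'$, and $s:B\in\Gamma'$ and $s\trans{\bar b}s'$ always imply $s':B\in\Gamma$.
\end{definition}

The procedure $\Elim$ starts with all types. As long as possible, it deletes a type $\Gamma$ containing a formula $\odia bB$ for which no remaining $\Gamma'$ satisfies $\Gamma\trans b\Gamma'$ and $B\in\Gamma'$. It accepts if some surviving type contains $\varphi$.

\begin{lemma}\label{lm:elim}
Suppose that, for each $\obox a$ occurring in $\varphi$, the automaton $\Acal_a$ accepts $L_a(S)$ and has at most $n$ states. Then $\Elim$ accepts iff $\varphi$ is $S$-satisfiable, and in that case $\varphi$ has a finite $S$-model. The running time is $2^{O(n|\varphi|)}|S|^{O(1)}$.
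\end{lemma}

\subsection{A grammar-based procedure}

The procedure $\Decide(S,F)$ interleaves the steps of the following three searches and returns the first answer found.
\begin{enumerate}
\item[(a)] For $n=1,2,\dots$, list the families $(\Acal_a)_{a\in\Sigma}$ of automata with at most $n$ states, and test each by Lemma~\ref{lm:certify}. When one passes, run $\Elim$ on $F^\bot$. Answer ``not valid'' if it accepts and ``valid'' otherwise.
\item[(b)] List the proofs of $\mathrm{Km}(S)$. Answer ``valid'' on finding a proof of $F$.
\item[(c)] List the finite $S$-models, with valuations restricted to the atoms of $F$. Answer ``not valid'' on finding one in which $F$ fails at some world.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $S$ be a system and $F$ a formula. Every answer returned by $\Decide(S,F)$ is correct, and the following hold.
\begin{enumerate}
\item[(i)] $\Decide(S,F)$ halts iff $F$ is $S$-valid or fails in a finite $S$-model. In particular, it halts if $L_a(S)$ is regular for each $\odia a$ occurring in $F$.
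\item[(ii)] If $S$ is regular and $n=\st(S)$, it halts within $2^{(n|S|)^{O(1)}+O(n|F|)}$ steps.
\end{enumerate}
\end{theorem}

The procedure $\Prove$ of~\cite{TIG12} stops only with a derivation or a finite countermodel, so $\Decide$ halts whenever $\Prove$ does. Exponential time in $|F|$ is to be expected, since validity is EXPTIME-hard already for a fixed regular system~\cite{Demri01}. The next two sections deal with the parameter $\st(S)$.

\section{Unavoidable linear languages}\label{sec:words}

Let $T$ be a finite alphabet. A finite, infinite or bi-infinite word \emph{avoids} $L\subseteq T^*$ if none of its factors is in $L$. The language $L$ is \emph{unavoidable} if only finitely many finite words avoid it, and \emph{avoidable} otherwise. By K\"onig's lemma, $L$ is avoidable iff some bi-infinite word avoids it. A context-free grammar is \emph{linear} if each right-hand side contains at most one nonterminal. Turing machines are deterministic and are always started on the empty input.

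\begin{theorem}\label{thm:unavoidable}
From a Turing machine $M$ one can compute a linear grammar $G_M$, with $\epsilon\notin L(G_M)$, such that:
\begin{enumerate}
\item[(i)] $L(G_M)$ is unavoidable iff $M$ halts;
\item[(ii)] no periodic bi-infinite word avoids $L(G_M)$.
\end{enumerate}
\end{theorem}

We describe $G_M$ in the rest of this section. It forbids the factors detected by finitely many \emph{probes}. A probe sends two heads outwards from a common centre, at constant speeds.

\begin{definition}
A \emph{probe} is a tuple $P=(\alpha,\beta,A,C,B)$ with integers $\alpha,\beta\ge1$, a set $A\subseteq T$, and sets $C,B\subseteq T\times T$. Let $x$ be a word indexed by an interval of $\Zb$. The \emph{$i$-th pair} at the centre $c$ is $(x_{c-\alpha i},x_{c+\beta i})$. The probe \emph{fires at $(c,j)$}, where $j\ge1$, if the positions $c-\alpha j$ and $c+\beta j$ exist, $x_c\in A$, the $i$-th pair is in $C$ for $1\le i<j$, and the $j$-th pair is in $B$.
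\end{definition}

Given finitely many probes, take a start symbol $Z$, a nonterminal $Y_P$ for each probe $P$, and the rules
\[
Y_P\to e\ \ (e\in A),\qquad Y_P\to s\,u\,Y_P\,v\,t\ \ ((s,t)\in C),\qquad Z\to s\,u\,Y_P\,v\,t\ \ ((s,t)\in B),
\]
for all $u\in T^{\alpha-1}$ and $v\in T^{\beta-1}$. This linear grammar generates exactly the factors $x_{c-\alpha j}\cdots x_{c+\beta j}$ on which a probe fires. So a word avoids its language iff no probe fires in it.

\subsection{Digit probes}

A \emph{domino system} is a non-empty finite set $D$ of tiles with two relations $Q_7,Q_{11}\subseteq D\times D$; the reason for the indices will appear shortly. A \emph{tiling} is a map $\tau:\Nb^2\to D$ such that, for all $k$ and $l$,
\[
(\tau(k,l),\tau(k+1,l))\in Q_7\qquad\text{and}\qquad(\tau(k,l),\tau(k,l+1))\in Q_{11}.
\]
By compactness, a tiling exists iff all finite squares can be tiled. We use Berger's theorem~\cite{Berger66}: from $M$ one can compute a domino system that has a tiling iff $M$ does not halt. Fix this domino system and put
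\[
T=\Fp_7^\times\times\Fp_{11}^\times\times D .
\]
The components of a letter are its \emph{$7$-digit}, its \emph{$11$-digit} and its \emph{tile}.

Let $p\in\{7,11\}$. For an integer $i\ne0$, let $\nu_p(i)$ be the exponent of $p$ in $i$, and let $d_p(i)\in\Fp_p^\times$ be the residue of $i/p^{\nu_p(i)}$. The following properties are immediate.
\begin{enumerate}
\item[(D1)] $d_p(ij)=d_p(i)d_p(j)$, and $d_p(i)$ is the residue of $i$ when $p\nmid i$.
\item[(D2)] If $p^{\nu_p(i)+1}$ divides $c$, then $\nu_p(c+i)=\nu_p(i)$ and $d_p(c+i)=d_p(i)$.
\item[(D3)] If $\nu_p(c)=N$, $d_p(c)=k$, and $k+t\neq0$ in $\Fp_p$, then $d_p(c+tp^N)=k+t$.
\end{enumerate}

\begin{definition}
Let $k\in\Fp_p^\times$ and $\alpha,\beta\in\{1,\dots,p-1\}$ be such that $\alpha+\beta$, $k-\alpha$ and $k+\beta$ are non-zero in $\Fp_p$. For each such choice there is a \emph{$p$-digit probe} $(\alpha,\beta,A,C,B)$, where
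\begin{itemize}
\item $A$ is the set of letters with $p$-digit $k$;
\item $C$ is the set of pairs whose $p$-digits $(s,t)$ satisfy $\beta s+\alpha t=0$;
\item $B$ is the set of pairs outside $C$ whose $p$-digits are not $(k-\alpha,k+\beta)$.
\end{itemize}
\end{definition}

Thus the probe demands that the first pair outside $C$, if there is one, has digits $(k-\alpha,k+\beta)$. These demands pin down the function $d_p$ at every scale.

\begin{lemma}\label{lm:digits}
Let $p\in\{7,11\}$.
\begin{enumerate}
\item[(i)] No $p$-digit probe fires in a word $x_1x_2\cdots$ in which each $x_i$ has $p$-digit $d_p(i)$.
\item[(ii)] Suppose no $p$-digit probe fires in the bi-infinite word $x$. Then for every $n\ge0$ there is $c\in\Zb$ such that $x_{c+i}$ has $p$-digit $d_p(i)$ for all $i$ not divisible by $p^n$.
\end{enumerate}
\end{lemma}

\subsection{Tile probes}

We intend position $i$ to carry the tile $\tau(\nu_7(i),\nu_{11}(i))$. Multiplying a position by $7$ or by $11$ then moves one step to the right or upwards in the tiling. Let $Q_1$ be the equality relation on $D$.

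\begin{definition}
For each $\beta\in\{1,7,11\}$ there is a \emph{tile probe} $(1,\beta,A,C,B)$, where
\begin{itemize}
\item $A$ is the set of letters whose two digits both equal $2$;
\item $C$ is the set of pairs whose $p$-digits $(s,t)$ satisfy $t=-d_p(\beta)s$, for both $p=7$ and $p=11$;
\item $B$ is the set of pairs in $C$ whose pair of tiles is not in $Q_\beta$.
\end{itemize}
The grammar $G_M$ is the grammar of all $7$-digit probes, $11$-digit probes and tile probes.
\end{definition}

\begin{lemma}\label{lm:tiles}
$L(G_M)$ is avoidable iff the domino system has a tiling.
\end{lemma}

Theorem~\ref{thm:unavoidable} follows from Lemmas~\ref{lm:digits} and~\ref{lm:tiles}.

\section{Lower bounds}\label{sec:lower}

\subsection{Deciding regularity}

The difficulty in turning a grammar into a regular system is that the sentential forms of \emph{every} symbol have to be regular. We achieve this by letting every nonterminal generate one common ideal, which absorbs almost all sentential forms when the language of the grammar is unavoidable.

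\begin{definition}
Let $G$ be a linear grammar with terminals $T$, nonterminals $N$ and start symbol $Z$, and put $\Omega=T\cup N$. The system $S(G)$, over $\Omega$ and a disjoint copy $\bar\Omega$, consists of the rules of $G$, the rules
\[
X\to Z\quad(X\in N\setminus\{Z\}),\qquad\qquad Z\to eZ,\quad Z\to Ze\quad(e\in\Omega),
\]
and the converses of all these rules.
\end{definition}

Let $\SF(X)$ be the set of sentential forms derivable from $X$ in $G$, including $X$ itself, and let $I=\Omega^*\,\SF(Z)\,\Omega^*$.

\begin{lemma}\label{lm:ideal}
For every linear grammar $G$:
\begin{enumerate}
\item[(i)] $L_Z(S(G))=I$, and $I\cap T^*=T^*L(G)T^*$;
\item[(ii)] if $L(G)$ is unavoidable, then $S(G)$ is regular;
\item[(iii)] if $L(G)$ is avoidable, but no periodic bi-infinite word avoids it, then $L_Z(S(G))$ is not regular.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:regularity}
The set of regular systems is $\Sigma^0_1$-complete under many-one reductions. Hardness holds already for systems in which all right-hand sides have length one or two and no rule mixes the two halves of $\Sigma$. Moreover, it is undecidable whether the set of sentential forms of a context-free grammar is regular.
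\end{theorem}

The restricted systems are plain role inclusion axioms, so regularity is undecidable for those too, even without inverse roles.

\subsection{Deciding validity}

Theorem~\ref{thm:regularity} does not by itself limit the speed of a procedure for validity. Such a procedure need not find automata, and it may answer arbitrarily on non-regular systems. The next theorem covers these procedures as well.

\begin{theorem}\label{thm:insep}
No decidable set of pairs $(S,F)$ contains all pairs with $S$ regular and $F$ $S$-valid, while containing no pair with $S$ regular and $F$ not $S$-valid.
\end{theorem}

\begin{corollary}\label{cor:nobound}
There is no algorithm and no computable function $f$ such that, for all regular $S$ and all $F$, the algorithm decides $S$-validity of $F$ within $f(|S|+|F|)$ steps. Furthermore, $\st(S)$ is not bounded on regular systems by any computable function of $|S|$.
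\end{corollary}

\section{Conclusion and future work}

Validity in a regular grammar logic with converse can be decided from the rules alone, in exponential time once the size of the smallest automata is counted as part of the input. If that size is not counted, the problem remains solvable, but within no computable time bound. Regularity of the rules can be confirmed but not decided. In particular, no decidable syntactic restriction on the rules captures exactly the regular systems.

Our procedure finds its automata by exhaustive search. It would be useful to guide this search by the failed branches of a nested sequent derivation, as a way of bringing the bound of Theorem~\ref{thm:main} to the calculus $\mathrm{DKm}(S)$ itself. Our reduction also uses alphabets that grow with the machine, and we do not know the status of regularity over a fixed small alphabet. Finally, the construction does not settle the related problem from~\cite{BEH85} of deciding whether $\Rightarrow_S$ is a well quasi-order.

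\appendix
\section{Proofs}

We write $L_a$ for $L_a(S)$ when $S$ is clear.

\begin{proof}[\bf Proof of Lemma~\ref{lm:closure}]
In an $S$-frame, if $v$ rewrites to $v'$ in one step, then $R_{v'}\subseteq R_v$. The first claim follows by induction.

Since $S$ contains the converse of each of its rules, $L_{\bar a}=\{\bar w\mid w\in L_a\}$. So in the closure of a $\Sigma$-graph, $R_{\bar a}$ is the inverse of $R_a$. For a rule $a\to b_1\cdots b_r$ we have $L_{b_1}\cdots L_{b_r}\subseteq L_a$, and concatenating paths gives $R_{b_1\cdots b_r}\subseteq R_a$. The last claim holds because $a\in L_a$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lm:fix}]
Let $L=(L_a)_{a\in\Sigma}$. Clearly $\Phi_S(L)_a\subseteq L_a$. Conversely, let $w\in L_a$ with $|w|\ge2$, and take a derivation tree of $w$ from $a$. Consider the lowest node whose subtree contains all the letters of $w$, and let $b$ be its label. Everything outside this subtree yields $\epsilon$, so $b\in L_a$. The node is not a leaf, as $|w|\ge 2$. By the choice of the node, at least two of its children have a non-empty yield. Hence $w\in\Phi_S(L)_a$, and $L$ is a fixed point.

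Let $K$ be any fixed point. Words produced by clause (ii) have length at least two, so $K$ and $L$ agree on words of length at most one. In clause (ii) each $w_i$ is shorter than $w_1\cdots w_r$. So if $K$ and $L$ agree on words of length at most $m\geq 1$, then $K=\Phi_S(K)$ and $L=\Phi_S(L)$ agree on words of length $m+1$. By induction, $K=L$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lm:certify}]
Each $L_a$ has a context-free grammar of size $O(|S|)$: use a nonterminal $\hat b$ for each letter $b$, the rules $\hat b\to b$, and a copy of $S$ on the nonterminals. So the words of length at most one in $L_a$ can be found in polynomial time.

Put $K_a=L(\Acal_a)$. The contribution of a rule $b\to b_1\cdots b_r$ to $\Phi_S(K)_a$ is the union, over $i<j$, of the products obtained from $K_{b_1}\cdots K_{b_r}$ by removing $\epsilon$ from the $i$-th and $j$-th factors. Hence an automaton for $\Phi_S(K)_a$ can be built in time $(n|S|)^{O(1)}$. We compare it with $\Acal_a$ by the subset construction, for each $a$, and apply Lemma~\ref{lm:fix}. Finally, $S$ is regular iff some family of automata passes this test.
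\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lm:elim}]
There are at most $2^{(n+1)|\varphi|}$ types, which gives the time bound.

Suppose $\Elim$ accepts. The surviving types form a finite $\Sigma$-graph. Take its closure, which is an $S$-frame by Lemma~\ref{lm:closure}, and make $p$ true at $\Gamma$ iff $p\in\Gamma$. We show by induction on a subformula $B$ that $B\in\Gamma$ implies that $B$ holds at $\Gamma$. Literals, conjunctions and disjunctions are handled by conditions (i) and (ii). If $\odia bB\in\Gamma$, then, as $\Gamma$ survives, there is an edge $\Gamma\trans b\Gamma'$ with $B\in\Gamma'$, and $R_b(\Gamma,\Gamma')$ holds. Now let $\obox aB\in\Gamma$ and $R_a(\Gamma,\Gamma')$. There is a path $\Gamma=\Gamma_0,\dots,\Gamma_m=\Gamma'$ whose label is in $L_a$. Let $s_0,\dots,s_m$ be an accepting run of $\Acal_a$ on this label. By (iii) and the definition of the edges, $s_i:B\in\Gamma_i$ for all $i$. By (iv), $B\in\Gamma'$. This completes the induction, so $\varphi$ has a finite $S$-model.

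Conversely, take an $S$-model in which $\varphi$ holds somewhere. For a world $x$, let $\Gamma(x)$ consist of the subformulae true at $x$, together with the labelled formulae $s:B$ such that $B$ holds at $y$ whenever $R_w(x,y)$ for some $w$ accepted from $s$. This is a type. Conditions (i) and (ii) are clear, (iii) follows from Lemma~\ref{lm:closure}, and (iv) follows by taking $w=\epsilon$.

Suppose $R_b(x,x')$, $s:B\in\Gamma(x)$ and $s\trans bs'$. If $w$ is accepted from $s'$ and $R_w(x',y)$, then $bw$ is accepted from $s$ and $R_{bw}(x,y)$, so $B$ holds at $y$. Thus $s':B\in\Gamma(x')$. The same argument applies to $R_{\bar b}(x',x)$, so $\Gamma(x)\trans b\Gamma(x')$. Every diamond in a type $\Gamma(x)$ therefore has a witness among the types $\Gamma(x')$. None of these types can be the first of them to be deleted, and $\Elim$ accepts.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
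Answers of search (a) are correct by Lemmas~\ref{lm:certify} and~\ref{lm:elim}. Answers of (b) are correct by soundness of $\mathrm{Km}(S)$, and those of (c) by definition.

(i) If $F$ is valid, then (b) halts, by completeness of $\mathrm{Km}(S)$. If $F$ fails in a finite $S$-model, then (c) halts. Conversely, whenever the answer is ``not valid'' a finite countermodel exists; for search (a) this is part of Lemma~\ref{lm:elim}. The boxes of $F^\bot$ have the same indices as the diamonds of $F$. So if the languages of these indices are regular, Lemma~\ref{lm:elim} shows that $F$ is valid or has a finite countermodel. Here only the existence of the automata is used.

(ii) Search (a) succeeds at stage $n=\st(S)$. Up to this stage it inspects $2^{O(|\Sigma|^2n^2)}$ families, each in time $2^{(n|S|)^{O(1)}}$. It then runs $\Elim$ once, in time $2^{O(n|F|)}|S|^{O(1)}$. Interleaving with (b) and (c) costs a constant factor.
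\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lm:digits}]
We drop the subscript $p$ and identify letters with their $p$-digits. Equations between digits are in $\Fp_p$.

(i) Suppose the probe with parameters $k,\alpha,\beta$ fires at $(c,j)$, and let $N=\nu(c)$. Then $d(c)=k$. For $1\le i<p^N$ with $i\le j$, properties (D1) and (D2) show that the $i$-th pair is $(-\alpha d(i),\beta d(i))$. This pair is in $C$, hence not in $B$, and so $j\ge p^N$. By (D3), the $p^N$-th pair is $(k-\alpha,k+\beta)$. It is not in $B$, so $j>p^N$. But it is not in $C$ either, since
\[
\beta(k-\alpha)+\alpha(k+\beta)=(\alpha+\beta)k\ne0 .
\]
This contradicts the definition of firing.

(ii) We use induction on $n$. For $n=0$ there is nothing to prove. Let $c$ work for $n$, and put $y_m=x_{c+p^nm}$ for $m\in\Zb$. It suffices to find an integer $r$ such that
\begin{equation}\label{eq:goal}
y_l=l-r\qquad\text{for all } l\not\equiv r\pmod p .
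\end{equation}
Indeed, $c'=c+p^nr$ then works for $n+1$. If $p^n\nmid i$, then $x_{c'+i}=d(p^nr+i)=d(i)$ by (D2). If $i=p^nl$ with $p\nmid l$, then $x_{c'+i}=y_{r+l}=l=d(i)$.

\emph{Step 1: the probes at scale $p^n$.}
Fix $m$, put $k=y_m$, and consider a digit probe with parameters $k,\alpha,\beta$ at the centre $c+p^nm$. For $1\le i<p^n$, its $i$-th pair is $(-\alpha d(i),\beta d(i))\in C$, by the induction hypothesis and (D2). The probe does not fire, so its $p^n$-th pair is not in $B$. That is,
\begin{equation}\label{eq:probe}
\beta y_{m-\alpha}+\alpha y_{m+\beta}=0\qquad\text{or}\qquad(y_{m-\alpha},y_{m+\beta})=(k-\alpha,k+\beta).
\end{equation}
Let $J_m$ be the set of integers $t$ with $0<|t|<p$ and $k+t\ne0$ in $\Fp_p$. Its negative half and its positive half each contain exactly one representative of each of the $p-2$ residues other than $0$ and $-k$. For $t\in J_m$ put $\rho(t)=y_{m+t}/t\in\Fp_p^\times$, and call $t$ \emph{good} if $y_{m+t}=k+t$.

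Call $t,t'\in J_m$ \emph{adjacent} if they have opposite signs and $t\not\equiv t'\pmod p$. For adjacent $t<0<t'$, the parameters $\alpha=-t$ and $\beta=t'$ define a digit probe, and \eqref{eq:probe} says that
\begin{equation}\label{eq:adj}
\rho(t)=\rho(t')\qquad\text{or}\qquad t\text{ and }t'\text{ are both good.}
\end{equation}
A good $t$ has $\rho(t)=1+k/t$, where $k\ne0$. So within one half of $J_m$, distinct good elements have distinct values of $\rho$.

\emph{Step 2: either all elements of $J_m$ are good, or $\rho$ is constant.}
Suppose $t_0$ is not good, and let $\lambda=\rho(t_0)$. By \eqref{eq:adj}, the $p-3\ge4$ elements adjacent to $t_0$ have $\rho=\lambda$. At most one of them is good, so two of them are not good. Every element of the half containing $t_0$ is adjacent to one of these two. By \eqref{eq:adj}, $\rho=\lambda$ on that whole half. That half in turn has two elements that are not good, and the same argument gives $\rho=\lambda$ on the other half.

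Call $m$ \emph{additive} if all elements of $J_m$ are good. We have shown that if $m$ is not additive, then there is $\lambda\ne0$ with $y_{m+t}=\lambda t$ for all $t\in J_m$.

\emph{Step 3: one of $m$ and $m+1$ is additive.}
Suppose neither is, and let $\lambda$ and $\mu$ be their constants. At least $p-4\ge3$ values $t\in\{2,\dots,p-1\}$ satisfy both $t\in J_m$ and $t-1\in J_{m+1}$. For each of them, $\lambda t=y_{m+t}=\mu(t-1)$. Two such equations give $\lambda=\mu$ and then $\mu=0$, a contradiction.

\emph{Step 4: the additive positions agree.}
For additive $m$, put $r_m=m-y_m\in\Fp_p$. By definition,
\[
y_l=l-r_m\qquad\text{whenever } |l-m|<p\text{ and } l\ne r_m\text{ in }\Fp_p .
\]
Let $m<m'\le m+2$ both be additive. Choose $l\in\{m,\dots,m+p-1\}$ whose residue differs from $r_m$ and $r_{m'}$. Then $l-r_m=y_l=l-r_{m'}$, so $r_m=r_{m'}$. By Step~3, consecutive additive positions are at distance at most two, and every integer is within distance one of an additive position. So all the $r_m$ are equal, and any integer $r$ with this residue satisfies \eqref{eq:goal}.
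\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lm:tiles}]
Suppose $\tau$ is a tiling. For $i\ge1$ put
\[
x_i=\bigl(d_7(i),\ d_{11}(i),\ \tau(\nu_7(i),\nu_{11}(i))\bigr).
\]
We show that no probe fires in $x_1x_2\cdots$, so that all its prefixes avoid $L(G_M)$. For the digit probes this is Lemma~\ref{lm:digits}(i). Suppose the tile probe with speed $\beta$ fires at $(c,j)$. Then $d_7(c)=2$ and $d_{11}(c)=2$. Since $B\subseteq C$, the $i$-th pair is in $C$ for all $1\le i\le j$.

We claim that $\nu_p(\beta j)<\nu_p(c)$ for both $p\in\{7,11\}$. Suppose instead that $\nu_p(\beta j)\ge N=\nu_p(c)$. In each of the following cases we find $i\le j$ whose pair is not in $C$.
\begin{itemize}
\item $\beta\ne p$. Take $i=p^N$, which divides $j$. Here $(p,\beta)$ is one of $(7,1)$, $(7,11)$, $(11,1)$, $(11,7)$, and in all four cases $1+\beta$ and $2+\beta$ are non-zero in $\Fp_p$. By (D3), the $p$-digits of the $i$-th pair are $(1,2+\beta)$. Membership in $C$ would give $2+\beta=-\beta$, that is, $1+\beta=0$.
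\item $\beta=p$ and $N\ge1$. Take $i=p^{N-1}$, which divides $j$. By (D2) and (D3), the $p$-digits are $(-1,3)$. Membership in $C$ would give $3=1$.
\item $\beta=p$ and $N=0$. Take $i=1$. By (D3), the $p$-digits are $(1,2)$. Membership in $C$ would give $2=-1$.
\end{itemize}
This proves the claim. By (D2), it follows that $\nu_p(c-j)=\nu_p(j)$ and $\nu_p(c+\beta j)=\nu_p(\beta j)$ for both primes. So the tiles of the $j$-th pair are $\tau(\nu_7(j),\nu_{11}(j))$ and $\tau(\nu_7(\beta j),\nu_{11}(\beta j))$. They are related by $Q_\beta$, so the $j$-th pair is not in $B$, a contradiction.

Conversely, suppose $L(G_M)$ is avoidable, and let $x$ be a bi-infinite word in which no probe fires. Given $m$, choose $n$ with $11\cdot77^m<7^n$. For each $p\in\{7,11\}$, let $c_p$ be given by Lemma~\ref{lm:digits}(ii) for $n+1$. By the Chinese remainder theorem there is $c$ with
\[
c\equiv c_p+2p^n\pmod{p^{n+1}}\qquad\text{for } p=7 \text{ and } p=11 .
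\]
Both digits of $x_c$ are then $2$. Moreover, by (D2), $x_{c+i}$ has $p$-digit $d_p(c-c_p+i)=d_p(i)$ whenever $0<|i|<7^n$.

Let $\beta\in\{1,7,11\}$ and $1\le j\le77^m$. The $j$-th pair of the corresponding tile probe at $c$ has $p$-digits $(-d_p(j),d_p(\beta)d_p(j))$, so it is in $C$. As the probe does not fire, none of these pairs is in $B$. Writing $\theta_i$ for the tile of $x_{c+i}$, we obtain $(\theta_{-j},\theta_{\beta j})\in Q_\beta$. The case $\beta=1$ gives $\theta_{-j}=\theta_j$. Hence $(\theta_j,\theta_{7j})\in Q_7$ and $(\theta_j,\theta_{11j})\in Q_{11}$ for $1\le j\le 77^m$. So $(k,l)\mapsto\theta_{7^k11^l}$ tiles the square $\{0,\dots,m\}^2$. Since $m$ was arbitrary, there is a tiling.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:unavoidable}]
The grammar $G_M$ is computable from $M$, and all its words have length at least three. Part (i) follows from Lemma~\ref{lm:tiles} and Berger's theorem. For (ii), suppose a bi-infinite word $x$ of period $\pi\ge1$ avoids $L(G_M)$. Apply Lemma~\ref{lm:digits}(ii) with $p=7$ and $7^n>2\pi$. Since $x_{c+\pi}=x_{c+2\pi}$, we get $d_7(\pi)=d_7(2\pi)=2d_7(\pi)$. So $d_7(\pi)=0$, which is impossible.
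\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lm:ideal}]
Put $S=S(G)$. The converse rules never apply to words over $\Omega$. Also, $L_{\bar a}$ is the reversal of $L_a$ up to renaming of letters, so one is regular iff the other is. For $t\in T$ we have $L_t=\{t\}$. We claim that
\begin{equation}\label{eq:LX}
L_X=\SF(X)\cup I\qquad\text{for all } X\in N .
\end{equation}
Clearly $\SF(X)\subseteq L_X$. For $u,u'\in\Omega^*$ and $v\in\SF(Z)$ we have $X\Rightarrow_SZ\Rightarrow_SuZu'\Rightarrow_Suvu'$, so $I\subseteq L_X$.

For the other inclusion, the set $\SF(X)\cup I$ contains $X$, so it suffices to show that it is closed under rewriting. A rule of $G$ preserves $\SF(X)$. It also preserves $I$, whether it is applied inside or outside the factor from $\SF(Z)$. Any other applicable rule produces a word containing $Z$, and such a word is in $I$ because $Z\in\SF(Z)$. This proves \eqref{eq:LX}.

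(i) Take $X=Z$ in \eqref{eq:LX}, and note that $\SF(Z)\subseteq I$ and $\SF(Z)\cap T^*=L(G)$.

(ii) Choose $m\ge1$ such that every word of $T^m$ has a factor in $L(G)$. Since $G$ is linear, a word of $\SF(X)$ contains at most one nonterminal. If its length is at least $2m$, it therefore contains $m$ consecutive terminals, and hence a factor of length at most $m$ from $L(G)\subseteq\SF(Z)$. This has two consequences. First, $\SF(X)\setminus I$ is finite. Second, $I=\Omega^*E\,\Omega^*$, where $E$ is the finite set of words in $\SF(Z)$ of length less than $2m$. By \eqref{eq:LX}, every $L_X$ is regular.

(iii) By (i), $T^*\setminus L_Z$ is the set of words avoiding $L(G)$, which is infinite. If $L_Z$ were regular, the pumping lemma would give words $u,v,w$, with $v\ne\epsilon$, such that $uv^kw$ avoids $L(G)$ for all $k$. Then the periodic word $\cdots vvv\cdots$ would avoid $L(G)$.
\end{proof}

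\begin{proof}[\bf Proof of Theorem~\ref{thm:regularity}]
Membership in $\Sigma^0_1$ is part of Lemma~\ref{lm:certify}. Given $M$, split the rules of $G_M$ to obtain an equivalent linear grammar $G$ whose rules have the forms $X\to t$, $X\to tY$ and $X\to Yt$. The system $S(G)$ then has the stated shape. We apply Theorem~\ref{thm:unavoidable} and Lemma~\ref{lm:ideal}. If $M$ halts, then $S(G)$ is regular. If $M$ does not halt, then $L_Z(S(G))$ is not regular. This reduces the halting problem to regularity.

The rules of $S(G)$ over $\Omega$ form a context-free grammar with terminals $T$, nonterminals $N$ and start symbol $Z$. Its set of sentential forms is $L_Z(S(G))$, which is regular iff $M$ halts. This gives the last claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:insep}]
Consider machines that may accept, reject or run forever. It is classical that no decidable set contains all rejecting machines and no accepting one. It therefore suffices to compute from $M$ a system $S$ and a formula $\varphi$ such that, \emph{if $M$ halts}, then $S$ is regular, and $\varphi$ is $S$-satisfiable iff $M$ accepts. For a decidable set as in the theorem, applied to $(S,\varphi^\bot)$, would then separate rejecting from accepting machines.

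\emph{Step 1: computations.}
We use the standard coding of computations by lists of configurations in which every second one is reversed. It yields an alphabet $\Delta$ and a set $\Acc(M)\subseteq\Delta^*$ consisting of the codes of accepting computations of $M$ on the empty input. From $M$ one can compute a linear grammar for $\Delta^*\setminus\Acc(M)$~\cite{BB74}. (A word lies outside $\Acc(M)$ if it has the wrong format, which is a regular condition, or if two adjacent configurations do not match, which is a linear one.) Let $\vdash$ and $\dashv$ be new letters, and put $\Delta'=\Delta\cup\{\vdash,\dashv\}$.

\emph{Step 2: a clock.}
By Kleene's recursion theorem, one can compute from $M$ a machine $M'$ that has access to its own description and behaves as follows. It simulates $M$. If $M$ rejects, it halts. If $M$ accepts, it writes down the code $h\in\Acc(M)$ of the computation, constructs the grammar $G_{M'}$ of Theorem~\ref{thm:unavoidable}, and tests by exhaustive search whether some word of length $|h|+2$ avoids $L(G_{M'})$. It halts if there is such a word, and loops otherwise.

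If $M$ accepted and the test failed, then $M'$ would not halt. So $L(G_{M'})$ would be avoidable, and words of every length would avoid it, contradicting the failure of the test. Hence:
\begin{itemize}
\item if $M$ halts, then $M'$ halts, and so $L(G_{M'})$ is unavoidable;
\item if $M$ accepts with code $h$, then some word of length $|h|+2$ avoids $L(G_{M'})$.
\end{itemize}

\emph{Step 3: the grammar.}
Let $T'$ be the terminal alphabet of $G_{M'}$, and put $T=T'\times\Delta'$. A word over $T$ has two tracks. Let $G$ be a linear grammar, with start symbol $Z$, for the words whose first track is in $L(G_{M'})$ or whose second track is in ${\vdash}(\Delta^*\setminus\Acc(M)){\dashv}$. It is obtained from grammars for these two languages by replacing terminals with their preimages in all possible ways, and taking the union.

Let $T_\vdash$, $T_\Delta$ and $T_\dashv$ be the sets of letters whose second component is $\vdash$, in $\Delta$, and $\dashv$, respectively. Assume from now on that $M$ halts. Then $L(G)$ is unavoidable, because of the first track. Moreover,
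\begin{equation}\label{eq:acc}
\text{some word of } T_\vdash T_\Delta^*T_\dashv \text{ avoids } L(G)\quad\Longleftrightarrow\quad M\text{ accepts}.
\end{equation}
Indeed, the second track of such a word must lie in ${\vdash}\Acc(M){\dashv}$. Conversely, if $M$ accepts with code $h$, pair ${\vdash}h{\dashv}$ with the word of the same length from Step~2. The result avoids $L(G)$, since the only factor of ${\vdash}h{\dashv}$ that begins with $\vdash$ and ends with $\dashv$ is the whole word.

\emph{Step 4: the system and the formula.}
Let $S$ be $S(G)$ extended by new letters $U$ and $\bar U$, the rules $U\to t$ and $U\to Ut$ for $t\in T$, and their converses. Then $L_U=UT^*\cup TT^*$, and the languages of the old letters are unchanged. So $S$ is regular, by Lemma~\ref{lm:ideal}(ii). For $X\subseteq T$, write $\odia XB$ for $\bigvee_{t\in X}\odia tB$, and put
\[
\varphi\;=\;\obox Z\bot\ \land\ \odia{T_\vdash}p\ \land\ \obox U\bigl(\neg p\lor\odia{T_\Delta}p\lor\odia{T_\dashv}\top\bigr).
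\]
Both $S$ and $\varphi$ are computable from $M$, whether or not $M$ halts.

Suppose $\varphi$ holds at a world $x_0$ of an $S$-model. We build a path $x_0,x_1,\dots$ with $R_{t_i}(x_{i-1},x_i)$. The second conjunct gives $t_1\in T_\vdash$ and a world $x_1$ satisfying $p$. Suppose $x_i$ has been chosen and satisfies $p$. Since $t_1\cdots t_i\in L_U$, Lemma~\ref{lm:closure} gives $R_U(x_0,x_i)$. By the third conjunct, we can either continue with a letter of $T_\Delta$ to a world satisfying $p$, or finish with a letter of $T_\dashv$.

Every word $t_1\cdots t_i$ obtained in this way avoids $L(G)$. Otherwise it would be in $L_Z$ by Lemma~\ref{lm:ideal}(i), giving $R_Z(x_0,x_i)$ and contradicting $\obox Z\bot$. As $L(G)$ is unavoidable, the construction cannot continue forever. It ends with a word of $T_\vdash T_\Delta^*T_\dashv$ that avoids $L(G)$, so $M$ accepts by \eqref{eq:acc}.

Conversely, suppose $M$ accepts, and let $w=t_1\cdots t_m$ be given by \eqref{eq:acc}. Take the $\Sigma$-graph on $\{0,\dots,m\}$ with the edges $i-1\trans{t_i}i$ and their converses. Form its closure, and make $p$ true exactly at $1,\dots,m-1$. The second and third conjuncts of $\varphi$ hold at $0$. A path from $0$ whose label is in $L_Z\subseteq\Omega^*$ uses no converse edge, so its label is a prefix of $w$. By Lemma~\ref{lm:ideal}(i), no prefix of $w$ is in $L_Z$. So $0$ has no $R_Z$-successor, and $\varphi$ holds at $0$.
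\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:nobound}]
Given such an algorithm and such an $f$, consider the set of pairs $(S,F)$ on which the algorithm answers ``valid'' within $f(|S|+|F|)$ steps. This set is decidable, contrary to Theorem~\ref{thm:insep}.

If $\st(S)\le g(|S|)$ for all regular $S$, with $g$ computable, we could decide regularity by applying Lemma~\ref{lm:certify} to all families of automata with at most $g(|S|)$ states. This contradicts Theorem~\ref{thm:regularity}.
\end{proof}

\end{document}
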